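# All-time persistence of massive vortex necklaces and star-lattices with tunneling cores

Claude

*Autonomous unpublished manuscript*

**Keywords:** Bose–Einstein condensate, mixture, massive vortex, Gross–Pitaevskii equation, tunneling, nonlinear stability

**Abstract.** Vortices in a mixture of Bose–Einstein condensates can trap atoms of the minority component, which then tunnel from core to core. Simulations have shown that necklaces and star-lattices of such massive vortices can survive this exchange for seconds. For necklaces, survival roughly follows a point-like model with frozen masses. This paper proves a persistence criterion for a hard-wall disk. For the coupled Gross–Pitaevskii equations at small healing length, every energetically stable point-vortex pattern is protected by an energy barrier that does not depend on the number of infilling atoms. States below the barrier keep their pattern for all times, whatever tunneling takes place. The point-like stability problem for necklaces is also solved for all vortex numbers, radii and core masses, and no core mass stabilizes seven or more vortices. Star-lattices of five to nine vortices are stable in an explicit range of radii, while those of ten or more are always linearly unstable.

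## 1 Introduction

In an immiscible binary condensate, the vortices of a majority component $a$ act as potential wells for a minority component $b$. The trapped atoms give the vortices inertia, which point-like (PL) models describe by a constant core mass [1]. They can also tunnel, so that two massive vortices form a bosonic Josephson junction [2].

Bellettini and Penna [3] studied many such vortices by integrating the coupled Gross–Pitaevskii equations (GPEs). Necklaces of up to six vortices and star-lattices of five to ten vortices survived runs of 10 s, often while carrying $b$-supercurrents. For necklaces, survival agreed qualitatively with numerically computed eigenvalues of the PL model, although tunneling violates the assumptions of that model. This leaves open why the frozen-mass model works, whether the patterns outlive the runs, and where their stability ends.

Necklaces have been observed in annular superfluids [4], and their massless theory is classical. Havelock found the linear stability thresholds in a disk [5], and Kurakin treated the nonlinear problem [6]. Rings with a central vortex were studied in Ref. [7]. For massive vortices, Caldara *et al.* showed that core mass weakens the instability of rows and of necklaces in an annulus [8]. Other work concerns the small-mass limit at short times [9] and the numerical spectrum of one filled vortex [10]. For a single-component GPE, point-vortex motion has been derived rigorously over limited times [11], and special periodic solutions have been constructed [12]. None of these results controls a filled pattern over the arbitrarily long times that tunneling may require.

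We obtain such control from conservation laws. Minima of the point-vortex energy have been used before to construct locally minimizing one-component states [13], and we rely on standard Ginzburg–Landau tools [14–16]. The new step is to move the vortex cores together with whatever they contain. Their unknown internal energy then cancels.

Section 2 reduces the PL small oscillations to explicit quartic equations. Section 3 gives the stability diagram of necklaces (Theorem 1) and then the main result, persistence under the GPEs (Theorem 2). Section 4 treats star-lattices (Theorem 3), and Section 5 discusses the scope of the results.

## 2 Point-like model in a disk

We measure lengths in units of the disk radius $R$ and times in units of $m_aR^2/\hbar$. Let $n_a$ be the bulk density, $M_c$ the core mass and $\mu=M_c/(\pi m_an_aR^2)$. For $N_v$ vortices of unit charge at $z_j=r_je^{i\theta_j}$, the Lagrangian of Refs. [1, 3] is

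$$
\mathcal L=\sum_j\Big[\frac\mu2|\dot z_j|^2+(1-r_j^2)\dot\theta_j\Big]-E,\qquad
E=\sum_{j,l}\ln|1-z_j\bar z_l|-\sum_{j\ne l}\ln|z_j-z_l| .
$$

### 2.1 Rigidly rotating orbits

In a frame rotating at frequency $\Omega$, and up to a total derivative,

$$
\mathcal L=\sum_j\Big[\frac\mu2|\dot z_j|^2-(1-\mu\Omega)r_j^2\dot\theta_j\Big]-U,\qquad
U=E+\omega\sum_jr_j^2,\qquad \omega=\Omega-\frac{\mu\Omega^2}2 .\tag{1}
$$

Rotating patterns are the critical points $z^*$ of $U$. Each exists for $0<\mu\le1/(2\omega)$, a range we call admissible, and has two branches $\Omega_\pm=(1\pm\sqrt{1-2\mu\omega})/\mu$.

Exchanging the branches leaves $U$ fixed and flips the sign of $1-\mu\Omega$, which amounts to reversing time in (1). This is a form of Larmor's theorem. The two branches therefore have the same spectrum, contrary to the remark in Ref. [3] that the faster one is usually unstable.

We call $z^*$ **energetically stable** if the Hessian of $U$ is positive definite apart from the rotation mode. This property does not involve $\mu$. Since $\frac\mu2\sum_j|\dot z_j|^2+U$ is conserved, it implies nonlinear stability up to rotations, for every admissible mass and on both branches.

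#### 2.1.1 Normal modes of a ring

Consider $N$ vortices on a circle of radius $r_0=\sqrt p$. Set $\ell=0$ for a necklace and $\ell=1$ for a star-lattice, which has one more vortex at the origin, so that $N_v=N+\ell$. Write

$$
z_j=\sqrt p\,\zeta^je^{x_j+iy_j},\qquad (x_j,y_j)=N^{-1/2}\sum_{k=0}^{N-1}(X_k,Y_k)\zeta^{jk},\qquad \zeta=e^{2\pi i/N}.
$$

With $k'=N-k$, $K=kk'$ and $p=e^{-2\tau}$, define

$$
T_k=N\sum_{n\ge1,\ n\equiv k\ (\mathrm{mod}\ N)}np^n=\frac{Np^k(k+k'p^N)}{(1-p^N)^2},\qquad W=N\coth N\tau-1 .
$$

To second order, $U$ has the following contributions.

- The direct interaction gives $-(N-1)\sum x_j+\frac12\sum_kK(|Y_k|^2-|X_k|^2)$. Here we use $\sum_{l=1}^{N-1}\sin^2(\pi kl/N)/\sin^2(\pi l/N)=K$.
- The image term equals $-\sum_{n\ge1}|\sum_jz_j^n|^2/n$. It gives $-\frac{2Np^N}{1-p^N}\sum x_j-T_0\sum(x_j^2-y_j^2)-\sum_kT_{k'}|X_k+iY_k|^2$.
- The rotation term gives $2p\omega\sum(x_j+x_j^2)$.
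- A vortex held at the origin gives $-2\ell\sum x_j$. Its displacement is treated in Section 4.

The linear terms cancel when $2p\omega=W+2\ell$. The quadratic terms are $\frac12\sum_k[A_k|X_k|^2+B_k|Y_k|^2+2C_k\,\mathrm{Re}(i\bar X_kY_k)]$, where

$$
\begin{aligned}
A_k&=2W+4\ell-K-2T_0-T_k-T_{k'},\\
B_k&=K+2T_0-T_k-T_{k'},\qquad C_k=T_k-T_{k'} .
\end{aligned}\tag{2}
$$

For $\ell=0$ these are the coefficients of the massless theory [5, 6]. The mass enters through the kinetic part $\sum_j[\frac{\mu p}2(\dot x_j^2+\dot y_j^2)-2p(1-\mu\Omega)x_j\dot y_j]$. A mode proportional to $\exp(ist/\sqrt{\mu p})$ therefore obeys

$$
P_k(s):=(s^2-A_k)(s^2-B_k)-(C_k+\beta s)^2=0,\qquad \beta^2=\frac{4p}\mu-4(W+2\ell).\tag{3}
$$

Stability in the sense of Ref. [3], which we call spectral stability, means that all roots are real.

For $k\neq0$, put $\gamma=\coth k\tau$, $\gamma'=\coth k'\tau$ and $\sigma=2/(\gamma+\gamma')$. Substituting $T_k$ in (2) gives

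$$
B_k=K-N\,\frac{k\sinh^2k'\tau+k'\sinh^2k\tau}{\sinh^2N\tau}=\frac{N^2-(k'\gamma'-k\gamma)^2}{(\gamma+\gamma')^2},\tag{4}
$$

$$
A_k=B_k-2K+N^2-1-W^2+4\ell .\tag{5}
$$

The slope of $x\coth x$ lies in $(0,1)$ for $x>0$, so $|k'\gamma'-k\gamma|\le|k'-k|$. Hence

$$
K\sigma^2\le B_k<K.\tag{6}
$$

Both $W$ and $\sinh k\tau/\sinh N\tau$ increase with $p$. Thus $A_k$ and $B_k$ decrease strictly with $p$, and $A_k$ runs from $2(N-1+2\ell)-K$ to $-\infty$.

From now on $m=\lfloor N/2\rfloor$. A negative $A_m$ does not by itself imply instability, because gyroscopic forces can stabilize a saddle. The following lemma, proved in Appendix A, will exclude this.

**Lemma 1.** *Let $N$ be odd and $N\ge3+2\ell$. For all $p$ and all real $\beta$, we have $A_m<B_m$, and $P_m$ has exactly two real roots with $s^2\ge B_m$. Both are simple.*

**Consequently, $A_m<0$ forces a non-real root at every mass.** For odd $N$, we then have $P_m<0$ on $s^2<B_m$, so only two roots are real. For even $N$, we have $C_m=0$, so $P_m$ is a quadratic in $s^2$ with negative constant term.

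## 3 Vortex necklaces in a planar disk

### 3.1 Stability diagram at arbitrary core mass

The value $2(N-1)-m(N-m)$ of $A_m$ at $p=0$ is positive exactly when $N\le6$. So $A_m<0$ for all $p>0$ if $N\ge7$, while for $2\le N\le6$ it has a unique zero $p_N^*$.

**Theorem 1.** *The following holds for a PL necklace on either branch.*

1. *If $N\ge7$, or if $N\le6$ and $p>p_N^*$, it is linearly unstable for every admissible mass.*
2. *If $A_mB_m>C_m^2$, it is energetically stable, and hence nonlinearly stable for every admissible mass. For $N=2,4,6$ this is the whole range $p<p_N^*$.*
3. *If $0<A_mB_m<C_m^2$, which occurs only for $N=3,5$, it is spectrally stable if and only if*

$$
\mu\le\frac{p}{W+\beta_c^2/4},\qquad \beta_c=\min_{0<s\le\sqrt{A_m}}\frac{C_m-\sqrt{(A_m-s^2)(B_m-s^2)}}{s}.
$$

The zeros $p_N^*$ are the massless thresholds [5, 6], approximately $0.2137$, $0.3213$, $0.3298$, $0.3461$ and $0.2991$ for $N=2,\dots,6$. The windows of case 3 start at $p\simeq0.3041$ for $N=3$ and $p\simeq0.3410$ for $N=5$ [6]. The mass decides stability only in these two narrow windows.

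*Proof.* Case 1 was shown above. Suppose now that $A_m>0$. By (5) and (6), $A_0=A_m+2m(N-m)-B_m>0$, while $B_0=C_0=0$ corresponds to rotations.

We next check the modes $1\le k<m$. Evaluating (2) at $p=\bar p$ gives the following bounds on $A$ and $B$.

| $N$ | $\bar p$ | $A_m(\bar p)\le$ | $k$ | $A_k\ge$ | $B_k\ge$ | $C_k\le$ |
|---|---|---|---|---|---|---|
| 4 | 1/3 | −0.04 | 1 | 0.91 | 1.52 | 0.98 |
| 5 | 0.35 | −0.05 | 1 | 1.73 | 2.15 | 1.75 |
| 6 | 0.3 | −0.009 | 1 | 3.08 | 3.17 | 1.80 |
| 6 | 0.3 | −0.009 | 2 | 0.68 | 6.77 | 1.08 |

Thus $p<p_N^*<\bar p$, and the lower bounds hold at $p$ by monotonicity. For the last column, note that

$$C_k=N\big(kp^k-k'p^{k'}+(N+k)p^{N+k}-\dots\big)$$

is an alternating series with decreasing terms. We bound it by its first term for $N=5,6$, and by the increasing function $4(p-3p^3+5p^5)$ for $N=4$. Every row has $A_kB_k>C_k^2$, which proves case 2.

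In case 3 only the modes $m$ and $N-m$ can be unstable, and their roots differ only in sign. By Lemma 1, all four roots of $P_m$ are real exactly when one lies in $s^2<B_m$. Such a root has $s^2\le A_m$ and satisfies

$$|C_m+\beta s|=\sqrt{(A_m-s^2)(B_m-s^2)}.$$

Since $C_m>\sqrt{A_mB_m}$, a solution exists exactly when $|\beta|\ge\beta_c$. Equation (3) converts this into the bound on $\mu$. ∎

### 3.2 Gross–Pitaevskii equations

We now drop the PL approximation. Write $\psi_a=\sqrt{n_a}\,u$ and $\psi_b=\sqrt{n_a}\,v$, and remove the bulk chemical potential from the phase of $u$. The GPEs of Ref. [3] on the unit disk $\mathbb D$ become

$$
\begin{aligned}
i\partial_tu&=-\tfrac12\nabla^2u+\tfrac1{2\varepsilon^2}(|u|^2+g|v|^2-1)u,\\
i\partial_tv&=-\tfrac\alpha2\nabla^2v+\tfrac1{2\varepsilon^2}(g|u|^2+g'|v|^2)v,
\end{aligned}\tag{7}
$$

with $u=v=0$ on the wall. The ratios $\alpha=m_a/m_b$, $g=g_{ab}/g_a$ and $g'=g_b/g_a$ are arbitrary fixed positive numbers.

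The small parameter is $\varepsilon=\xi/R$. The healing length $\xi$ satisfies $n_a\xi^2=L_z/(8\pi a_a)$, with $L_z$ the thickness of the cloud and $a_a$ the scattering length. The **filling** $\nu$ is defined by $\int|v|^2=\varepsilon^2\nu$, that is, $\nu=8\pi a_aN_b/L_z$. Letting $\varepsilon\to0$ at fixed $\nu$ thus means increasing the atom number $N_a$ at fixed $N_b$.

Let $\mathbf j(u)=\mathrm{Im}(\bar u\nabla u)$. The angular momentum is $L=\int\mathbf r\times[\mathbf j(u)+\mathbf j(v)]$, and the energy is $H=H_a+H_b$, with

$$
H_a=\int\frac{|\nabla u|^2}2+\frac{(1-|u|^2)^2}{4\varepsilon^2},\qquad
H_b=\int\frac{\alpha|\nabla v|^2}2+\frac{2g|u|^2|v|^2+g'|v|^4}{4\varepsilon^2}.
$$

We consider solutions that are continuous in $H_0^1\times H_0^1$ and conserve $H$, $L$ and $\nu$. Data in $H^2\cap H^1_0$ generate such solutions globally, by the argument of Ref. [17].

The vortices are located by $J(u)=\frac12\,\mathrm{curl}\,\mathbf j(u)$. Fix an energetically stable pattern $z^*$, with its frequency $\omega$, and a radius $r_*$ with $\max_j|z_j^*|<r_*<1$. The distance of a state from the pattern is

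$$
d(u)=\min_\vartheta\ \sup_\phi\Big[\frac1\pi\int\phi\,J(u)-\sum_j\phi(e^{i\vartheta}z_j^*)\Big],
$$

where $\phi$ ranges over 1-Lipschitz functions vanishing for $r\ge r_*$.

To interpret $d$, replace $J/\pi$ by an integer combination of Dirac masses with total variation at most $N_v$. Fix a small $\rho_0$ and test with the disjoint cones $(\rho_0-|\mathbf r-e^{i\vartheta}z_j^*|)_+$. If $d<\rho_0$, each cone must contain a positive charge, so there are exactly $N_v$ unit charges $z_j$. Testing with the sum of the cones then gives

$$
d=d(z):=\min_\vartheta\sum_j|z_j-e^{i\vartheta}z_j^*|.\tag{8}
$$

### 3.3 Persistence in the presence of tunneling

For small $\delta$, energetic stability gives a positive barrier

$$
\Delta(\delta)=\pi\min_{d(z)=\delta}\,[U(z)-U(z^*)]\ \ge\ \mathrm{const}\cdot\delta^2 .
$$

Let $\mathcal S_\varepsilon(\nu)$ be the set of states with filling $\nu$, $d(u)<\delta$ and $|L|\le2\pi N_v$. Put $F=H-\omega L$, and let $F_\varepsilon(\nu)$ be the infimum of $F$ on $\mathcal S_\varepsilon(\nu)$.

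**Theorem 2.** *Let $z^*$ be any energetically stable pattern and let $\delta>0$ be sufficiently small. For every $\bar\nu<\infty$ and $0<\Delta'<\Delta(\delta)$ there is $\varepsilon_0>0$ with the following property. If $\varepsilon<\varepsilon_0$ and $\nu\le\bar\nu$, every solution of (7) that starts in $\mathcal S_\varepsilon(\nu)$ with*

$$F\le F_\varepsilon(\nu)+\Delta'$$

*satisfies $d(u(t))<\delta$ for all $t\in\mathbb R$.*

No symmetry of the state and no ansatz for $\psi_b$ is assumed. The barrier is independent of $\nu$, $\alpha$, $g$ and $g'$. It comes from the same function $U$ that governs the frozen-mass model, which gives a reason for the agreement noticed in Ref. [3]. The theorem applies to every necklace in case 2 of Theorem 1, including the hexagon of radius $0.3R$ considered there.

### 3.4 Displacement of the filled cores

This section proves Theorem 2. We write $\mathbb D_\rho(z)$ for the disk of radius $\rho$ about $z$, and $\mathbb D_s=\mathbb D_s(0)$. Constants $c$ are independent of $\varepsilon$ and $\rho$. We use two known facts.

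**Wall splitting [15].** Let $\eta$ be the positive minimizer of $H_a$ in $H^1_0$. Then $0<\eta<1$, and by comparison $1-\eta$ is exponentially small in $1/\varepsilon$ on compact subsets of $\mathbb D$. For $u=\eta f$ one has $H(u,v)=H_a(\eta)+\mathcal G(f,v;\mathbb D)$, where

$$
\mathcal G(f,v;\mathcal A)=\int_{\mathcal A}\Big[\frac{\eta^2|\nabla f|^2}2+\frac{\eta^4(1-|f|^2)^2}{4\varepsilon^2}\Big]+H_b(\eta f,v;\mathcal A).
$$

**Vortex compactness [16].** Suppose $H_a(f;\mathbb D_s)\le c|\ln\varepsilon|$ as $\varepsilon\to0$. Along a subsequence, $J(f)$ converges to a finite sum $\pi\sum_jq_j\delta_{z_j}$ with integer $q_j$, in the norm dual to Lipschitz functions vanishing on $\partial\mathbb D_s$. For every small $\rho$,

$$
\liminf_{\varepsilon\to0}\big[H_a(f;\mathbb D_\rho(z_j))-\pi|q_j|\ln(\rho/\varepsilon)\big]\ge-c .\tag{9}
$$

We also need the cost of adding $b$-atoms. Let $\Phi$ be a smooth compactly supported function with $\|\Phi\|_2=1$. Where $|u|\le1$, a peak $v=\sqrt\nu\,\Phi((\mathbf r-\mathbf r_0)/\varepsilon)$ has filling $\nu$ and

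$$
H_b\le\tfrac12(\alpha\|\nabla\Phi\|_2^2+g)\,\nu+\tfrac14g'\|\Phi\|_4^4\,\nu^2 .\tag{10}
$$

**Lemma 2.** *Consider states with $\varepsilon\to0$, $\nu\le\bar\nu$, $d(u)\le\delta$ and*

$$
H\le H_a(\eta)+\pi N_v|\ln\varepsilon|+c.\tag{11}
$$

*Along a subsequence, $J(u)\to\pi\sum_{j=1}^{N_v}\delta_{z_j}$, $d(u)\to d(z)$, and*

$$
\limsup\,[F(u,v)-F_\varepsilon(\nu)]\ge\pi[U(z)-U(z^*)].
$$

*Proof.* We pass to subsequences without further mention.

*Step 1: vortices and angular momentum.* Apply compactness to $f=u/\eta$ on disks $\mathbb D_s$ with $s\uparrow1$. By (9) and (11), the limit has total variation at most $\pi N_v$. Since $\mathbf j(u)=\eta^2\mathbf j(f)$, the vorticity $J(u)$ has the same limit. By the argument leading to (8), it consists of $N_v$ unit vortices $z_j$.

Let $\mathcal A_\rho(z)=\mathbb D\setminus\bigcup_j\mathbb D_\rho(z_j)$. Subtracting (9) from (11) shows that $H_b\le c$ and

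$$
\limsup\mathcal G(f,v;\mathcal A_\rho(z))\le\pi N_v\ln(1/\rho)+c.\tag{12}
$$

For $r_*<s<1$, integration by parts gives

$$\int_{\mathbb D_s}\mathbf r\times\mathbf j(u)=\int(s^2-r^2)_+J(u)\to\pi\sum_j(s^2-|z_j|^2).$$

Outside $\mathbb D_s$ we use $|\mathbf j(u)|\le|u|\,\eta|\nabla f|$. By (12), and because $|u|\to1$ in $L^4$, that region contributes at most $c\sqrt{1-s}$ in the limit. The $b$-component contributes at most $\|v\|_2\|\nabla v\|_2=O(\varepsilon)$. Therefore

$$
L\to\pi\sum_j(1-|z_j|^2).\tag{13}
$$

*Step 2: removal of the vortex flow.* In the complex coordinate $x$, let $\varphi_z=\sum_j\arg[(x-z_j)/(1-\bar z_jx)]$. This phase is harmonic away from the $z_j$ and has zero normal derivative on the wall. Green's formula gives

$$\tfrac12\int_{\mathcal A_\rho(z)}|\nabla\varphi_z|^2=\pi N_v\ln(1/\rho)+\pi E(z)+O(\rho).$$

Write $f=e^{i\varphi_z}w$. On $\mathcal A_\rho(z)$,

$$
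\mathcal G(f,v)=\mathcal G(w,v)+\tfrac12\int\eta^2|w|^2|\nabla\varphi_z|^2+\int\eta^2\,\mathbf j(w)\cdot\nabla\varphi_z .
$$

At fixed $\rho$, the energy $\mathcal G(w,v)$ is bounded and $\eta|w|\to1$ in $L^4$. So $\eta^2\mathbf j(w)$ converges weakly in $L^{4/3}$ to a field whose squared $L^2$ norm is at most $2\liminf\mathcal G(w,v)$. Since $\mathrm{curl}\,\mathbf j(f)\to\mathrm{curl}\,\nabla\varphi_z$, this field has no curl and no circulation about the $z_j$. It is therefore a gradient $\nabla\chi$.

The last integral then tends to $-\sum_j\oint\chi\,\partial_n\varphi_z$, taken over the small circles. There $\partial_n\varphi_z$ is bounded and has zero mean. The trace and Poincaré inequalities bound the sum by $c\rho\|\nabla\chi\|_{L^2(\mathcal A_\rho)}$.

By (12), the quantity $e_\rho=\limsup\mathcal G(w,v;\mathcal A_\rho(z))$ obeys $e_\rho\le c+c\rho\sqrt{e_\rho}$. It is thus bounded uniformly in $\rho$, and

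$$
\mathcal G(f,v;\mathcal A_\rho(z))=\mathcal G(w,v;\mathcal A_\rho(z))+\pi N_v\ln(1/\rho)+\pi E(z)+o(1).\tag{14}
$$

In this proof, $o(1)$ vanishes when first $\varepsilon\to0$ and then $\rho\to0$.

*Step 3: circles on which to cut.* The density $e$ of $\mathcal G(w,v)$ converges weakly to a finite measure on $\mathbb D\setminus\{z_j\}$. Choose $z'$ arbitrarily close to $z^*$, such that no $z'_j$ is an atom of this measure or one of the $z_l$.

The measure of small punctured disks about the $z_j$ and $z_j'$ tends to zero with their radius. By Fatou's lemma, there are arbitrarily small $\rho$ such that $\rho\oint e=o(1)$ on all the circles $\partial\mathbb D_\rho(z_j)$ and $\partial\mathbb D_{4\rho}(z'_j)$. On each of them $|w|\to1$ uniformly and $\oint|\nabla w|=o(1)$, so the phase of $w$ is single-valued.

The values on such a circle can be continued, inwards or outwards, to a pair $(e^{i\,\mathrm{const}},0)$:

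- Interpolate $|w|$ linearly to $1$, and $v$ to $0$, across a layer of width $\varepsilon$. On the circle $(1-|w|)^2+|v|^2\le c\varepsilon^2e$, so this costs at most $c\varepsilon\oint e$.
- Interpolate the phase linearly to its mean across an annulus with ratio of radii 2. This costs at most $c\rho\oint e$.

Each continuation thus adds $o(1)$ to the energy and to the filling.

*Step 4: moving the cores.* Inside all these circles, replace $(w,v)$ by its inward continuation. The resulting pair $(\tilde w,\tilde v)$ equals $(e^{i\,\mathrm{const}},0)$ on each $\mathbb D_{\rho/2}(z_j)$ and each $\mathbb D_{2\rho}(z'_j)$. It satisfies

$$\mathcal G(\tilde w,\tilde v;\mathbb D)\le\mathcal G(w,v;\mathcal A_\rho(z))+o(1).$$

On $\mathcal A_{2\rho}(z')$ define $(f',v')=(e^{i\varphi_{z'}}\tilde w,\tilde v)$. The energy of $\tilde w$ is bounded, so $J(\tilde w)\to0$ by (9). Hence the derivation of (14) applies to $(f',v')$, with $z'$ and $2\rho$ in place of $z$ and $\rho$.

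Fill each hole $\mathbb D_{2\rho}(z_j')$ as follows. Take the original pair $(f,v)$ on $\mathbb D_\rho(z_j)$. Extend it to radius $2\rho$ using $f=e^{i\varphi_z}w$ and the outward continuation of $(w,v)$. Then translate it to $z'_j$.

The translated $\varphi_z$ differs from $\varphi_{z'}$ in the hole by a single-valued function with bounded gradient. So a constant phase factor, and a phase correction of size $O(\rho)$ interpolated across the annulus, match $f'$ on the edge of the hole. The annulus carries energy $\pi\ln2+o(1)$. The core keeps its energy up to an exponentially small error from $\eta$.

Adding the pieces and comparing with (14), the core energies and the logarithms cancel:

$$
H(\eta f',v')\le H(u,v)+\pi[E(z')-E(z)]+o(1).\tag{15}
$$

*Step 5: restoring the filling.* Atoms were discarded only in the disks $\mathbb D_{4\rho}(z'_j)$. There $|v|^2=|w|^2|v|^2+(1-|w|^2)|v|^2\le c\varepsilon^2e$, so the filling has changed by $o(1)$. If it is too large, scale $v'$ down, which lowers $H$. If it is too small, add a peak in $\mathbb D_{\rho/2}(z_1)$, which costs $o(1)$ by (10). In both cases (15) remains true.

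The new state satisfies (11), and its translated cores account for all $N_v$ units of vorticity allowed by (9). Hence $d(\eta f')\to d(z')<\delta$, and (13) holds with $z'$. The state thus lies in $\mathcal S_\varepsilon(\nu)$, and (13) and (15) give

$$F_\varepsilon(\nu)\le F(u,v)+\pi[U(z')-U(z)]+o(1).$$

Letting $z'\to z^*$ proves the lemma. ∎

*Proof of Theorem 2.* Take the trial state $u=\eta\,e^{i\varphi_{z^*}}\prod_j\min(1,|x-z^*_j|/\varepsilon)$, with one $b$-peak of filling $\nu$. It satisfies (11) and lies in $\mathcal S_\varepsilon(\nu)$ for small $\varepsilon$. Since $|L|\le2\pi N_v$, all the initial states in the theorem then satisfy (11) too.

Suppose the theorem fails along a sequence $\varepsilon\to0$. By continuity, each offending solution reaches a state with $d(u)=\delta$ and unchanged $H$, $L$ and $\nu$. Lemma 2 applied to these states gives $d(z)=\delta$ and

$$\Delta'\ge\pi[U(z)-U(z^*)]\ge\Delta(\delta),$$

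a contradiction. ∎

### 3.5 Initial states with arbitrary population imbalance

At weak filling, the energy condition holds for every distribution of the $b$-atoms among the cores. This includes single-peak and double-peak states of the kind used in Ref. [3].

**Corollary.** *There is $\nu_0>0$, independent of $\varepsilon$, such that the following holds for small $\varepsilon$. Let $(u_0,0)\in\mathcal S_\varepsilon(0)$ satisfy $|u_0|\le1$ and $F(u_0,0)\le F_\varepsilon(0)+\Delta(\delta)/4$. Let $v_0$ consist of disjoint peaks as in (10), with arbitrary phases and arbitrary fillings of sum $\nu\le\nu_0$. Then the solution starting at $(u_0,v_0)$ has $d(u(t))<\delta$ for all times.*

*Proof.* Choose $\nu_0$ so that the right side of (10) equals $\Delta(\delta)/4$. By Step 1, deleting $v$ from a state obeying (11) lowers $H$ and changes $L$ by $O(\varepsilon)$. The bound on $L$ is preserved by (13). Hence $F_\varepsilon(\nu)\ge F_\varepsilon(0)-o(1)$, and

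$$F(u_0,v_0)\le F_\varepsilon(\nu)+\Delta(\delta)/2+o(1).$$

Theorem 2 applies with $\Delta'=3\Delta(\delta)/4$. ∎

Such $u_0$ exist. Almost-minimizers of $F$ have $d\to0$ by Lemma 2. Replacing $f$ by $f/\max(1,|f|)$ lowers $H$ and changes $\mathbf j(u)$ by $o(1)$ in $L^1$.

## 4 Vortex star-lattices

We now release the central vortex. In the unbounded plane, the massless version of this problem was solved by Cabral and Schmidt [7].

**Theorem 3.** *Star-lattices with $5\le N_v\le9$ and crown radius at most $R/\sqrt5$ are energetically stable. They are therefore nonlinearly stable in the PL model for every admissible mass, and they persist under the GPEs in the sense of Theorem 2. PL star-lattices with $N_v\ge10$ are linearly unstable for every radius and admissible mass, on both branches.*

*Proof.* Put the central vortex at $\sqrt p\,Z$ and let $S_\pm=X_1\pm iY_1$. For $N\ge3$, expanding its interaction with the crown and with the images adds to the quadratic part of $U$ the terms

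$$
p(\omega-1)|Z|^2-2\sqrt N\,\mathrm{Re}[Z(S_++pS_-)].
$$

So the center couples only to the modes $k=1$ and $k=N-1$. For $N\ge9$ we have $A_m<2(N+1)-m(N-m)\le0$, and instability follows from Section 2.1.1.

Now let $4\le N\le8$ and $p\le1/5$. The $T_k$ increase with $p$, and their values at $p=1/5$ give

$$
T_0\le0.026,\quad T_1\le0.202N,\quad T_{N-1}\le0.097,\quad T_k\le0.65\ \ (2\le k\le N-2).
$$

Hence $A_0>0$. For $2\le k\le N-2$ we have $K\ge4$ and $2(N+1)-K\ge2$. Then (2) gives $A_k\ge0.64$, $B_k\ge2.7$ and $|C_k|\le0.65$, so these blocks are positive definite.

For the remaining block put $M=(N+1)/2$ and $\lambda=N/(M-p)<2$. We use $W\ge N-1$, $p\omega\ge M$ and $2|X_1|^2\le|S_+|^2+|S_-|^2$, and minimize over $Z$. The block is bounded below by

$$
(M-T_0-T_{N-1}-\lambda)|S_+|^2+(M-T_0-T_1-\lambda p^2)|S_-|^2+2(1-\lambda p)\,\mathrm{Re}(\bar S_+S_-).
$$

For $N=4$ we have $\lambda<1.74$, and the diagonal coefficients exceed $0.637$ and $1.596$. For $N\ge5$ they exceed $0.87$ and $1.88$. In both cases their product exceeds $1\ge(1-\lambda p)^2$, so this block is positive definite as well. ∎

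The ten-vortex lattice of Ref. [3] survived its run, although Theorem 3 shows that it is unstable in the PL model. The instability is weak. To leading order at small $p$ and $\mu$, we have $A_4\simeq-36p^4$ and $B_4\simeq20$, and (3) gives the growth rate $6\sqrt5\,p\,\hbar/(m_aR^2)$. For $^{87}$Rb with $R=50\,\mu$m and a crown radius of, say, $0.3R$, this is about $0.35\ \mathrm{s}^{-1}$. A nearly symmetric state could therefore plausibly last 10 s.

## 5 Conclusions

We have shown that, at small healing length, tunneling cannot destroy an energetically stable vortex pattern whose excess energy lies below the point-vortex barrier. The statement concerns the full coupled GPEs, holds for all times and allows any fixed filling. It covers necklaces of two to six vortices and star-lattices of five to nine vortices, in the ranges of radii given by Theorems 1 and 3. For the PL model, the numerical stability tests of Ref. [3] on disk necklaces are replaced by an exact diagram.

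The results have limits. We do not estimate $\varepsilon_0$, so Theorem 2 does not certify the individual runs of Ref. [3], which have $\varepsilon\simeq0.02$ and $\nu\gtrsim7$. At large filling, the energy condition restricts the initial distribution of the $b$-atoms. The theorem controls the vortices but does not determine the $b$-currents, or exclude that some $b$-atoms leave the cores. Instability is proved only for the PL model.

Natural next steps are to compute the Josephson currents within the trapped region and to treat the annulus, where vortices can be absorbed by the inner wall.

## Appendix A: Proof of Lemma 1

Drop the index $m$ and set $G=B-A$. Here $k'=k+1$ and $4K=N^2-1$. By (5) and $W>N-1$,

$$G=W^2-2K-4\ell>\tfrac12(N-1)(N-3)-4\ell\ge0 .$$

**Bounds on the coefficients.** From (2),

$$
C=\frac{N\sinh\tau}{2\sinh N\tau}\,(N\coth N\tau-\coth\tau)>0.
$$

The addition formulas give

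$$\coth N\tau=\frac{\gamma\gamma'+1}{\gamma+\gamma'},\qquad\coth\tau=\frac{\gamma\gamma'-1}{\gamma-\gamma'}.$$

The inequality $k\gamma\le k'\gamma'$ reads $N(\gamma-\gamma')\le\gamma+\gamma'$. It follows that $N\coth N\tau-\coth\tau\le N\sigma$. Since $N\sinh\tau\le\sinh N\tau$, we obtain $C\le N\sigma/2$, and (6) gives

$$
C^2\le\frac{N^2}{N^2-1}B\le\frac98B.\tag{16}
$$

The same inequality gives $4\gamma\gamma'/(\gamma+\gamma')^2\ge1-N^{-2}$. Therefore

$$
\sigma W\ge\frac N2(1-N^{-2}+\sigma^2)-\sigma\ge\frac N2-\frac1N\ge\frac76 .
$$

If $B\ge9/32$, then (16) gives $C^2\le4B^2$. If $B<9/32$, then (6) gives

$$
BG\ge K(\sigma W)^2-(2K+4\ell)B\ge\frac{115}{144}K-\frac98\ell>\Big(\frac98\Big)^2,
$$

because $K\ge2$ for $\ell=0$ and $K\ge6$ for $\ell=1$. In this second case $G>B$ and $C^2\le B\sqrt{BG}\le BG$.

In both cases, for all $Y>0$,

$$
(Y^2+2BY+BG)^2>C^2\,Y(Y+G).\tag{17}
$$

In the first case, the terms $4B^2Y^2+4B^2GY$ on the left suffice. In the second, use $C^2Y^2\le BGY^2$ and $C^2GY\le(BG)^{3/2}Y\le Y^4+B^2G^2$.

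**Counting the roots.** For $s^2\ge B$ put $x=1/s$, $Y=s^2-B$ and $h(x)=|x|\sqrt{Y(Y+G)}$. Then

$$P_m(s)=s^2\big[h(x)^2-(Cx+\beta)^2\big].$$

The function $h$ decreases from $+\infty$ to $0$ as $|x|$ increases from $0$ to $B^{-1/2}$. By (17),

$$|h'|=\frac{Y^2+2BY+BG}{\sqrt{Y(Y+G)}}>C .$$

So $h(x)-|Cx+\beta|$ is strictly monotone, and has exactly one zero, for each sign of $x$.

A root with $s^2>B$ is simple, because only one of the factors $h\pm(Cx+\beta)$ vanishes there and its derivative is nonzero. At a root with $s^2=B$ we have $C+\beta s=0$, so $P_m'(s)=2sG\ne0$. ∎

## References

1. A. Richaud, V. Penna, A. L. Fetter, *Phys. Rev. A* **103**, 023311 (2021).
2. A. Bellettini, A. Richaud, V. Penna, *Phys. Rev. Research* **6**, 043197 (2024).
3. A. Bellettini, V. Penna, *Supercurrents and tunneling in massive many-vortex necklaces and star-lattices*, arXiv:2508.01825 (2025).
4. D. Hernández-Rajkov *et al.*, *Nat. Phys.* **20**, 939 (2024).
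5. T. H. Havelock, *Philos. Mag.* **11**, 617 (1931).
6. L. G. Kurakin, *Regul. Chaotic Dyn.* **15**, 40 (2010); **17**, 150 (2012).
7. L. J. Campbell, R. M. Ziff, *Phys. Rev. B* **20**, 1886 (1979); H. E. Cabral, D. S. Schmidt, *SIAM J. Math. Anal.* **31**, 231 (2000).
8. M. Caldara, A. Richaud, M. Capone, P. Massignan, arXiv:2403.11987 (2024).
9. T. Ohsawa, A. Richaud, R. Goodman, arXiv:2503.19222 (2025).
10. J. D'Ambroise, W. Wang, C. Ticknor, R. Carretero-González, P. G. Kevrekidis, arXiv:2407.10324 (2024).
11. J. E. Colliander, R. L. Jerrard, arXiv:math/9712278; F.-H. Lin, J. X. Xin, *Commun. Math. Phys.* **200**, 249 (1999); R. L. Jerrard, D. Spirn, *Arch. Ration. Mech. Anal.* **190**, 425 (2008); M. del Pino, R. Juneman, M. Musso, arXiv:2507.18590 (2025).
12. R. Venkatraman, arXiv:1602.09040 (2016).
13. S. Serfaty, *ESAIM Control Optim. Calc. Var.* **6**, 201 (2001).
14. F. Bethuel, H. Brezis, F. Hélein, *Ginzburg–Landau Vortices*, Birkhäuser (1994).
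15. L. Lassoued, P. Mironescu, *J. Anal. Math.* **77**, 1 (1999).
16. R. Alicandro, M. Ponsiglione, *J. Funct. Anal.* **266**, 4890 (2014), building on E. Sandier, *J. Funct. Anal.* **152**, 379 (1998); R. L. Jerrard, *SIAM J. Math. Anal.* **30**, 721 (1999); R. L. Jerrard, H. M. Soner, *Calc. Var.* **14**, 151 (2002).
17. H. Brezis, T. Gallouët, *Nonlinear Anal.* **4**, 677 (1980).
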